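\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Helicity, critical values and contact type]{Helicity, the Ma\~n\'e critical value and the contact property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-zero magnetic field that does not change sign on a closed surface of genus $\geq 2$, we prove that no energy level between the level of zero helicity and the Ma\~n\'e critical level is of contact type, as predicted by Paternain. For arbitrary non-exact fields the prediction is false, but it holds with a one-sided critical value in place of Ma\~n\'e's.
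\end{abstract}

\maketitle

\section{Results}

Let $(M,g)$ be a closed oriented Riemannian surface with Euler characteristic $\chi<0$, area form $\mu_g$ and area $A$. Let $\sigma=f\mu_g$ be a 2-form whose integral $[\sigma]$ is not zero. {\it Throughout we orient $M$ so that $[\sigma]>0$.} We identify $TM$ with $T^*M$ using $g$, and write $\pi$ for the projection to $M$ and $\alpha$ for the Liouville form. For $s>0$ consider the symplectic form
\[\omega_s:=d\alpha-s\,\pi^*\sigma .\]
On the unit circle bundle $SM$ its kernel is spanned by $F_s=X+sfV$, where $X$ generates the geodesic flow and $V$ the positive rotation of the fibres. The flow of $F_s$ is the magnetic flow of $(g,\sigma)$ at energy $1/(2s^2)$, up to scaling.

The restriction of $\omega_s$ to $SM$ is exact, and $(SM,\omega_s)$ is of {\it contact type} if it has a primitive which is a contact form. If $SM$ is oriented by $\alpha\wedge d\alpha$, every primitive $\tau$ gives the same {\it helicity}
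\begin{equation}\label{hel}
\cH(F_s)=\int_{SM}\tau\wedge d\tau=2\pi A\Big(1-\frac{s^2}{s_h^2}\Big),\qquad s_h:=\frac{\sqrt{-2\pi\chi A}}{[\sigma]}.
\end{equation}
In particular the contact property fails at $s_h$. A second distinguished intensity comes from the lift $\tilde\sigma$ of $\sigma$ to the universal covering $\tilde M$. It is $s_c:=1/\sqrt{2c}$, where
\[c:=\inf_{d\theta=\tilde\sigma}\ \sup_{x\in\tilde M}\ \tfrac12|\theta_x|^2\]
is the Ma\~n\'e critical value. Call $(g,\sigma)$ {\it homogeneous} if $f$ and the curvature of $g$ are both constant.

Paternain \cite{P2} proved that $s_c\leq s_h$, with equality exactly for homogeneous pairs. He predicted that the contact property fails on the whole of $[s_c,s_h]$, and pointed out that this was open even at $s_c$. He had shown earlier that it fails at $s_c$ if some non-trivial free homotopy class contains no closed orbit \cite[Lemma 6.1]{P1}. It is also known that $(SM,\omega_s)$ is of contact type for small $s$, and for large $s$ if $f>0$ \cite{P2,B}, while it is not for large $s$ if $f$ changes sign \cite[Proposition 7.1]{AB}. For exact fields, where $s_h=\infty$, the analogous prediction follows from a theorem of Contreras, Macarini and Paternain \cite{CMP}, whose proof finds closed orbits of negative total action by minimisation. As far as we know, $s_h$ was the only value at which the contact property was known to fail for an arbitrary non-exact pair.

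To state our result we introduce two one-sided critical values:
\[\frac1{s_\pm}:=\sup_D\ \frac{\pm\int_D\tilde\sigma}{\ell_g(\partial D)} .\]
Here $D$ runs over the smoothly embedded closed discs in $\tilde M$ and $\ell_g$ denotes length. We shall see that $s_c=\min\{s_+,s_-\}$. If $f\geq0$, then $s_-=\infty$ and $s_+=s_c$.

\begin{TheoremA}
Let $(g,\sigma)$ be any pair with $[\sigma]>0$ on a closed oriented surface of genus $\geq2$.
\begin{enumerate}
\item[(i)] We have $s_c\leq s_+\leq s_h$, and $s_+=s_h$ if and only if $(g,\sigma)$ is homogeneous.
\item[(ii)] There is no $s\in[s_+,s_h]$ for which $(SM,\omega_s)$ is of contact type.
\end{enumerate}
In particular, if $\sigma$ does not change sign, the contact property fails for every $s\in[s_c,s_h]$.
\end{TheoremA}

Thus the homogeneous pairs can be recognised from the contact property alone, with no assumption on the sign of $f$.

\begin{Corollary}
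The values of $s$ for which $(SM,\omega_s)$ is not of contact type contain an interval of positive length, unless $(g,\sigma)$ is homogeneous. In that case $s_h$ is the only such value.
\end{Corollary}

In general one cannot replace $s_+$ by $s_c$ in (ii). The prediction can be wrong at $s_c$ and on nearly all of $[s_c,s_h]$.

\begin{TheoremB}
Let $g$ have curvature $-1$ and let $0<\eps<1/2$. There is a 2-form $\sigma$ with $s_h=1$ and $s_c<\eps$ such that $(SM,\omega_s)$ is of contact type for all $s\in(0,1-\eps]$.
\end{TheoremB}

In these examples $s_+>1-\eps$, so the inequality $s_+\leq s_h$ can be much stronger than $s_c\leq s_h$. We do not determine which values outside $[s_+,s_h]$ are of contact type.

Part (i) of Theorem A is a small variation on the argument of \cite{P2}, which builds on \cite{K,BP}. The main point is (ii), and its proof does not look for orbits of negative action. For $s>s_+$ we construct a Clifford torus in $T^*\tilde M$ that links the unit disc bundle. A contact form would allow us to stretch the neck along $SM$. This changes the areas of the discs bounded by the torus, but the sign of $[\sigma]$ lets us move the torus so that it stays monotone. A holomorphic disc must then cross arbitrarily long necks, and we rule this out using the classification of contact structures on circle bundles.

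The persistence of discs on monotone tori goes back to \cite{Gr,EP}, and neck stretching with a negatively curved metric to the Viterbo--Eliashberg theorem \cite[\S1.7]{EGH}. The combination of disc counts and neck stretching appears in the unlinking theorems for Lagrangians of Dimitroglou Rizell and Evans \cite{DE} and C\^ot\'e \cite{C}.

\section{Proofs}

We begin by recalling a primitive of $\omega_s$ from \cite{P2}, where $\omega_s$ is defined with the opposite sign. Let $K$ be the curvature of $g$ and $\psi$ the connection form on $SM$. Then $\psi(X)=0$, $\psi(V)=1$ and $d\psi=-\pi^*(K\mu_g)$. Write
\[\sigma=-aK\mu_g+d\beta,\qquad a:=\frac{[\sigma]}{-2\pi\chi}>0 .\]
The form $\tau_s:=\alpha-as\,\psi-s\,\pi^*\beta$ is a primitive of $\omega_s$ on $SM$, and
\begin{equation}\label{tau}
\tau_s(F_s)(x,v)=1-as^2f(x)-s\beta_x(v).
\end{equation}
Any primitive $\lambda$ satisfies $\lambda\wedge d\lambda=\lambda(F_s)\,\alpha\wedge d\alpha$, so integrating (\ref{tau}) gives (\ref{hel}). Moreover $\lambda-\tau_s$ is closed, and a fibre $S_xM$ is a torsion class in $H_1(SM)$ because $\chi\neq0$. Orienting the fibre by $V$, we get
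\begin{equation}\label{fibre}
\int_{S_xM}\lambda=-2\pi as .
\end{equation}

\subsection{The one-sided critical values}

\begin{Lemma}\label{min}
$s_c=\min\{s_+,s_-\}$.
\end{Lemma}

\begin{proof}
Let $b=\max\{1/s_+,1/s_-\}$. Stokes' theorem gives $b\leq\sqrt{2c}$. For the converse, fix a primitive $\theta$ of $\tilde\sigma$. By \cite{BP}, $c$ is the infimum of those $k$ for which
\[\int\big(\tfrac12|\dot\gamma|^2-\theta(\dot\gamma)+k\big)\,dt\geq0\]
for all absolutely continuous closed curves $\gamma$ in $\tilde M$. Approximate $\gamma$ by a generic immersion and resolve the double points compatibly with the orientation. This produces finitely many embedded circles, and changes the total length and the integral of $\theta$ as little as we wish. Each circle bounds a disc, so
\[\int_\gamma\theta\leq b\,\ell_g(\gamma)\leq\int\tfrac12\big(|\dot\gamma|^2+b^2\big)\,dt.\]
Hence $c\leq b^2/2$.
\end{proof}

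\begin{Proposition}\label{rigid}
$s_+\leq s_h$, with equality if and only if $(g,\sigma)$ is homogeneous.
\end{Proposition}

\begin{proof}
Let $g_0=\rho^2g$ be the conformal metric of curvature $-1$. For $x\in M$ let $D(x,r)\subset\tilde M$ be the $g_0$-disc of radius $r$ about a lift of $x$. Integrate the inequality
\begin{equation}\label{circ}
\int_{D(x,r)}\tilde\sigma\leq s_+^{-1}\,\ell_g(\partial D(x,r))
\end{equation}
over $x\in M$ with respect to $\mu_{g_0}$. Since the geodesic flow of $g_0$ preserves the Liouville measure, the result is
\[(\cosh r-1)[\sigma]\leq s_+^{-1}\sinh r\int_M\rho^{-1}\mu_{g_0}.\]
Letting $r\to\infty$ and using the Cauchy--Schwarz inequality, we find
\[s_+[\sigma]\leq\int_M\rho^{-1}\mu_{g_0}\leq\sqrt{-2\pi\chi A}=s_h[\sigma].\]

If $s_+=s_h$, then $\rho$ is constant. Both values scale in the same way with $g$, so we may assume $g=g_0$. Then $s_+=s_h=1/a$ and $h:=f-a$ has mean zero. Put $\hat h_r(x):=\int_{D(x,r)}h\,\mu_g$. By (\ref{circ}),
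\[\hat h_r\leq2\pi a(\sinh r-\cosh r+1)\leq2\pi a.\]
Since $\hat h_r$ has mean zero, its $L^1$ norm is at most $4\pi aA$.

Let $\varphi$ be a real eigenfunction on $M$ with $-\Delta\varphi=\Lambda\varphi$ and $\Lambda>0$. The function
\[Q(r):=\int_M\hat h_r\,\varphi\,\mu_g=\int_Mh\,\hat\varphi_r\,\mu_g\]
is bounded. Differentiating $\hat\varphi_r$ twice in polar coordinates and using the divergence theorem gives
\[Q''=\coth r\;Q'-\Lambda Q.\]
Every unit interval contains a point where $|Q'|\leq2\sup|Q|$, so $Q'$ is bounded on $[1,\infty)$ by Gronwall's inequality. As $r\to\infty$, the matrix of the linear system for $(Q,Q')$ tends to a matrix with trace $1$ and determinant $\Lambda$, whose eigenvalues have positive real part. Hence some positive definite quadratic form grows exponentially along every non-zero solution for large $r$. It follows that $Q\equiv0$. Letting $r\to0$ in $Q(r)/r^2$ shows that $h$ is orthogonal to $\varphi$. As $\varphi$ was arbitrary, $h=0$.

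Conversely, suppose that $K=-1$ and $f=a$. The primitive $a\,y^{-1}dx$ on the upper half-plane shows that $s_+\geq1/a=s_h$.
\end{proof}

\subsection{The contact structure}

The next proposition is the core of the paper.

\begin{Proposition}\label{main}
If $\omega_s$ has a primitive $\lambda$ on $SM$ with $\lambda(F_s)>0$, then $s\leq s_+$.
\end{Proposition}

We fix such $s$ and $\lambda$ until the proposition is proved. Let $W\subset T^*M$ be the closed unit disc bundle, $Y=\partial W=SM$ and $\xi=\ker\lambda$. We write $\tilde W$ and $\tilde Y$ for their preimages in $E:=T^*\tilde M$, and we lift forms and almost complex structures without changing notation. Since $\omega_s^2=(d\alpha)^2$, the boundary orientation of $Y$ is given by $\alpha\wedge d\alpha$, hence also by $\lambda\wedge d\lambda$. Thus $(W,\omega_s)$ is a strong symplectic filling of $(Y,\xi)$.

The {\it twisting} of a Legendrian knot in $Y$ that is smoothly isotopic to a fibre is its contact framing minus the framing given by the fibration. We use two known results.

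\begin{enumerate}
\item[(a)] If a Legendrian knot in the boundary of a symplectic filling bounds a smoothly embedded disc in the filling, then its contact framing minus the framing given by the disc is at most $-1$. This is a case of the inequality of Mrowka and Rollin \cite[Theorem A]{MR}, which applies to fillings by \cite[Theorem 1.1]{KM}.
\item[(b)] Let $M$ have genus $\geq2$ and orient $SM$ by its canonical contact structure, so that its Euler number is $-\chi$. A positive cooriented contact structure on $SM$ for which all twistings are negative is isotopic to one tangent to the fibres. This is part of the classification of Giroux \cite[\S3]{Gi} and Honda \cite{H}; see also the case without singular fibres of \cite[Theorem E]{Ma}.
\end{enumerate}

\begin{Lemma}\label{lyap}
There is a contact form $\lambda_0=e^k\lambda$, with $k\in C^\infty(Y)$, whose Reeb field $Z$ has the following property. Given a Riemannian metric on $Y$, there is $C>0$ such that for each $y\in\tilde Y$ some $\Phi\in C^\infty(\tilde Y)$ satisfies $|d\Phi|\leq C$ and $Z\Phi\geq0$ everywhere, and $Z\Phi\geq1/C$ on the unit ball about $y$.
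\end{Lemma}

\begin{proof}
The fibres of $Y$ bound the pairwise disjoint fibres of $W$, so the disc framing is the fibration framing. Isotopies of $Y$ extend to $W$. Hence (a) shows that all twistings of $\xi$ are negative. By (b), a diffeomorphism isotopic to the identity carries $\xi$ to a structure $\xi'$ tangent to the fibres.

Each plane of $\xi'$ projects to a cooriented line in $TM$. Assign to it the positive unit normal of this line for the hyperbolic metric $g_0$. Composing the two maps, we obtain $\Psi:Y\to S_{g_0}M$ such that $\pi\circ\Psi$ is homotopic to $\pi$. The pull-back $\lambda_0$ by $\Psi$ of the geodesic contact form of $g_0$ is a positive multiple of $\lambda$. In particular $\Psi$ is a local diffeomorphism, and it takes $Z$ to the geodesic vector field. It lifts to a map $\tilde\Psi:\tilde Y\to S_{g_0}\tilde M$ with bounded differential.

Let $d$ be the $g_0$-distance to the foot point of $\tilde\Psi(y)$, and put $w=\log\cosh d$. Then
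\[|dw|=\tanh d,\qquad \nabla^2w=g_0-dw\otimes dw .\]
The function $(x,v)\mapsto dw_x(v)$ on $S_{g_0}\tilde M$ therefore has differential bounded independently of $y$. Its derivative along the geodesic flow is $1-dw_x(v)^2\geq(\cosh d)^{-2}$. Take for $\Phi$ its composition with $\tilde\Psi$.
\end{proof}

\subsection{A family of monotone tori}

Choose a collar $[-\eps,0]\times Y$ of $Y$ in $W$, disjoint from the zero section, on which $\omega_s=d(e^r\lambda)$. Let $\kappa(r)$ be a smooth non-increasing function equal to $1$ near $-\eps$ and to $0$ near $0$. For $T\geq0$ define a symplectic form on $T^*M$ by
\[\omega^T:=\begin{cases}
\omega_s&\text{outside }W,\\
d(e^{r-T\kappa(r)}\lambda)&\text{on the collar},\\
e^{-T}\omega_s&\text{on the rest of }W.
\end{cases}\]
With this form the collar is a copy of $([-T-\eps,0]\times Y,d(e^r\lambda))$.

The complement of $\tilde W$ in $E$ is homotopy equivalent to a fibre circle, which we orient by $V$. Thus a disc $u$ in $E$ with boundary outside $\tilde W$ has a winding number $n(u)\in\mathbb Z$.

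\begin{Lemma}\label{area}
Put $\delta_T:=2\pi as(1-e^{-T})$. For every such disc,
\[\int u^*\omega^T=\int u^*\omega_s-n(u)\,\delta_T .\]
\end{Lemma}

\begin{proof}
The form $\omega^T-\omega_s$ is closed and is supported in the interior of $\tilde W$. As $E$ is contractible, it suffices to integrate it over a fibre of $W$. On $W$ we have $\omega^T=e^{-T}\omega_s+d\zeta$, where $\zeta=(e^{r-T\kappa(r)}-e^{r-T})\lambda$ on the collar and $\zeta=0$ elsewhere. The fibre is Lagrangian for $\omega_s$, and $\zeta=(1-e^{-T})\lambda$ on $Y$. Now apply (\ref{fibre}).
\end{proof}

Suppose from now on, aiming at a contradiction, that $s>s_+$. Then some disc $D\subset\tilde M$ satisfies $s\int_D\tilde\sigma>\ell_g(\partial D)$. Choose an orientation preserving diffeomorphism $q=q_1+iq_2:\tilde M\to\C$ which takes $D$ to the unit disc, and put $\partial_\phi=q_1\partial_{q_2}-q_2\partial_{q_1}$. Let $\theta$ be a primitive of $s\tilde\sigma$. Its integral over $\partial D$ exceeds $\ell_g(\partial D)$, so after adding an exact form we have
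\begin{equation}\label{theta}
\theta(\partial_\phi)>|\partial_\phi|_g\quad\text{along }\partial D.
\end{equation}
For a covector $p$ write $p-\theta=P_1dq_1+P_2dq_2$ and $P=P_1+iP_2$. Then $\omega_s=\sum dP_j\wedge dq_j$. Given $R>0$, introduce on $E$ the coordinates
\[z_1=\frac{Rq-iP}{\sqrt{2R}},\qquad z_2=\frac{R\bar q-i\bar P}{\sqrt{2R}} .\]
A direct computation gives $\omega_s=\frac i2\sum dz_j\wedge d\bar z_j$ and
\begin{equation}\label{coord}
|z_1|^2+|z_2|^2=R|q|^2+\frac{|P|^2}R,\qquad |z_1|^2-|z_2|^2=2(p-\theta)(\partial_\phi).
\end{equation}
Consider the solid torus
\[U:=\{|z_1|^2+|z_2|^2=R,\ |z_1|\geq|z_2|\}.\]

\begin{Lemma}\label{solid}
For large $R$, the set $U$ is disjoint from $\tilde W$, and its core $t\mapsto(\sqrt R\,e^{it},0)$ has winding number $1$.
\end{Lemma}

\begin{proof}
On the compact set $\tilde W\cap\{|q|\leq1\}$ we have a bound $|P|\leq C_1$. By (\ref{theta}) there is $\eta>0$ such that $(p-\theta)(\partial_\phi)<0$ on $\tilde W\cap\{1-\eta\leq|q|^2\leq1\}$. At a point of $U\cap\tilde W$, (\ref{coord}) would give $1-C_1^2/R^2\leq|q|^2\leq1$ and $(p-\theta)(\partial_\phi)\geq0$. This is impossible if $R^2>C_1^2/\eta$.

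Along the core, $q=e^{it}/\sqrt2$ and $P=iRq$. For large $R$ the covector $p$ has the same winding number as $P$, namely $1$.
\end{proof}

Fix such an $R$, with $R>2as$. Since $a>0$, we have $0\leq\delta_T<\pi R$. Hence the tori
\[L_T:=\Big\{\pi|z_1|^2=\frac{\pi R+\delta_T}2,\ \ \pi|z_2|^2=\frac{\pi R-\delta_T}2\Big\},\qquad T\geq0,\]
lie in $U$. They avoid $\tilde W$, so $L_T$ is Lagrangian for $\omega^T$.

The group $\pi_2(E,L_T)$ is generated by the classes $B_1$ and $B_2$ of the discs parallel to the $z_1$-axis and the $z_2$-axis. Both have Maslov index $2$ for $\omega_s$, and by continuity also for $\omega^T$. In $U$, the boundary of $B_1$ is homotopic to the core and the boundary of $B_2$ is contractible. So $n(B_1)=1$ and $n(B_2)=0$, and Lemma \ref{area} gives
\begin{equation}\label{mono}
\omega^T(B_1)=\omega^T(B_2)=\frac{\pi R-\delta_T}2\in\Big(0,\frac{\pi R}2\Big].
\end{equation}
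Therefore, for every $T$, the area of $B_1$ is the least positive area of any class in $\pi_2(E,L_T)$.

\subsection{Holomorphic discs}

We use the standard monotonicity, compactness and transversality theorems for holomorphic curves \cite{S,F,MS}. By \cite[Proposition 2.2]{CGK}, $(T^*M,\omega_s)$ is geometrically bounded. This means that it has an almost complex structure $J_\infty$ which is uniformly tame with respect to a complete metric with curvature bounded above and positive injectivity radius.

\begin{Lemma}\label{disc}
Let $T>0$, and let $J$ be an $\omega^T$-tame almost complex structure on $T^*M$ which equals $J_\infty$ outside a compact set. Then there is a $J$-holomorphic disc in $E$ with boundary on $L_T$ in the class $B_1$.
\end{Lemma}

\begin{proof}
Choose a path of $\omega^\nu$-tame structures $J_\nu$ on $T^*M$, for $\nu\in[0,T]$, which equal $J_\infty$ outside a fixed compact set and end at $J_T=J$. Lift them to $E$. For $\nu\in[-1,0]$ put $\omega^\nu=\omega_s$ and $L_\nu=L_0$. Extend the path to these $\nu$ through tame structures that equal $J_0$ outside a compact subset of $E$, so that $J_{-1}=i$ on the ball $\{|z|\leq4\sqrt R\}$.

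Let $\mathcal M$ be the space of pairs $(\nu,u)$, where $u$ is a $J_\nu$-holomorphic disc with boundary on $L_\nu$ in the class $B_1$, taken modulo the automorphisms of the disc that fix the boundary point $1$. The arguments of the two coordinates of $u(1)$ define a map $\mathrm{ev}:\mathcal M\to\mathbb T^2$.

The structures $(\omega^\nu,J_\nu)$ on $E$ are geometrically bounded, uniformly in $\nu$. The discs have boundary in $U$ and area at most $\pi R/2$, so by monotonicity they stay in a compact set. There are no non-constant holomorphic spheres in $E$, and the minimality of the area (\ref{mono}) excludes breaking into several discs. Thus $\mathcal M$ is compact. Lazzarini's theorem \cite{L} decomposes any non-constant holomorphic disc with Lagrangian boundary into pieces that cover simple discs with boundary on the same Lagrangian, with the areas adding up. By minimality, a disc in $\mathcal M$ has just one piece, of multiplicity one, and so it is simple.

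Next we describe $\mathcal M$ over $\nu=-1$. A disc through a point with $|z|=\frac52\sqrt R$ would have area at least $\pi R$ in the Euclidean ball of radius $\sqrt R$ about that point, by Lelong's inequality. So our discs stay in the region where $J_{-1}=i$. Up to constant factors, their two coordinates are Blaschke products of degrees $1$ and $0$. These discs are regular, because the linearised problem splits into scalar problems of Maslov indices $2$ and $0$. They form a torus, which $\mathrm{ev}$ maps diffeomorphically onto $\mathbb T^2$.

Suppose there were no disc for $\nu=T$. Perturb the path generically in a compact neighbourhood of $U$, keeping its ends fixed. Since all discs are simple, $\mathcal M$ becomes a compact 3-manifold whose whole boundary is mapped diffeomorphically to $\mathbb T^2$ by $\mathrm{ev}$. The fundamental class of $\mathbb T^2$ would then vanish modulo $2$, which is absurd.
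\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We show that the discs of Lemma \ref{disc} cannot all exist. Take $\lambda_0=e^k\lambda$ and $Z$ from Lemma \ref{lyap}. Let $t$ be the first coordinate of $\R\times Y$. Fix a $t$-invariant almost complex structure $J$ on $\R\times Y$ such that $J\partial_t=Z$, $J\xi=\xi$ and $J|_\xi$ is compatible with $d\lambda_0$. We use the metric $dt^2+\lambda_0^2+d\lambda_0(\cdot,J\cdot)$ and the corresponding constant $C$ of Lemma \ref{lyap}.

Let $m$ be a large integer and put
\[N=4m+1,\qquad b=1+\max|k|,\qquad T=N+2b.\]
The map $(t,y)\mapsto(t+k(y)-b,y)$ embeds $[-N,0]\times Y$ in the stretched collar $[-T-\eps,0]\times Y$, and pulls $\omega^T$ back to $e^{-b}d(e^t\lambda_0)$. Extend $J$ from this neck to a structure as in Lemma \ref{disc}, and let $u$ be the resulting disc. Since $n(u)=1$, it meets the zero section. As its boundary is outside $\tilde W$, it meets every level $\{t\}\times\tilde Y$ of the neck.

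On the preimage of the neck the forms
\[\eta_1=u^*(dt\wedge\lambda_0),\qquad\eta_2=u^*d\lambda_0\]
are non-negative, and their sum is the area form. For a regular value $t$, let $I(t)$ be the integral of $u^*\lambda_0$ over $u^{-1}(\{t\}\times\tilde Y)$, oriented as the boundary of the part below it. For regular values $t_1<t_2$ and $\Sigma=u^{-1}([t_1,t_2]\times\tilde Y)$ we have
\[\int_\Sigma\eta_1=\int_{t_1}^{t_2}I(t)\,dt,\qquad\int_\Sigma\eta_2=I(t_2)-I(t_1).\]
So $I$ is non-negative and non-decreasing. By (\ref{mono}), $e^{-b-1}\int_{-1}^0I\,dt\leq\pi R/2$, whence
\[I\leq\cE:=e^{b+1}\pi R/2\quad\text{on }(-N,-1].\]
Note that $\cE$ does not depend on $m$.

Divide $(-N,-1]$ into $m$ intervals of length $4$. Over one of them, with midpoint $t_0$ say, the integral of $\eta_2$ is at most $\cE/m$. Choose regular values $t_1\in(t_0-2,t_0-1)$ and $t_2\in(t_0+1,t_0+2)$. The corresponding compact surface $\Sigma$ satisfies
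\begin{equation}\label{slab}
\int_\Sigma\eta_2\leq\cE/m,\qquad\int_\Sigma(\eta_1+\eta_2)\leq5\cE .
\end{equation}

Let $(t_0,y)$ be a point of $u(\Sigma)$, and let $\Phi$ be the function that Lemma \ref{lyap} associates with $y$. By monotonicity, the area of $u$ in the unit ball about $(t_0,y)$ is at least a constant $\hbar>0$. This constant is independent of $m$ and of the point, because $Y$ is compact and the structures are $t$-invariant. Therefore
\begin{equation}\label{lower}
\int_\Sigma(Z\Phi)\,\eta_1\geq\frac1C\Big(\hbar-\frac{\cE}m\Big).
\end{equation}

On the other hand, $dt\wedge d\Phi=-d(\Phi\,dt)$, and $t\circ u$ is locally constant on $\partial\Sigma$. Hence $\int_\Sigma u^*(dt\wedge d\Phi)=0$. Let $\Pi$ be the orthogonal projection onto $\xi$, so that $d\Phi=(Z\Phi)\lambda_0+d\Phi\circ\Pi$. In conformal coordinates $(x_1,x_2)$ on the disc, the forms $\eta_1+\eta_2$ and $\eta_2$ have densities $|\partial_ju|^2$ and $|\Pi\,\partial_ju|^2$, for either $j$. The density of $u^*(dt\wedge(d\Phi\circ\Pi))$ is at most $2C|\partial_1u|\,|\Pi\,\partial_1u|$ in absolute value. The Cauchy--Schwarz inequality and (\ref{slab}) now give
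\[\int_\Sigma(Z\Phi)\,\eta_1=-\int_\Sigma u^*\big(dt\wedge(d\Phi\circ\Pi)\big)\leq2C\cE\sqrt{5/m}.\]
For large $m$ this contradicts (\ref{lower}). Hence $s\leq s_+$.
\end{proof}

\subsection{End of the proof of Theorem A}

Part (i) follows from Lemma \ref{min} and Proposition \ref{rigid}. For (ii), suppose that $s\leq s_h$ and that $\omega_s$ has a contact primitive $\lambda$ on $SM$. The function $\lambda(F_s)$ has no zeros, and its integral $\cH(F_s)$ is non-negative by (\ref{hel}). So it is positive. For $s'$ slightly larger than $s$, the primitive $\lambda+\tau_{s'}-\tau_s$ of $\omega_{s'}$ is still positive on $F_{s'}$. Proposition \ref{main} gives $s<s'\leq s_+$, which proves (ii). The last assertion holds because $s_+=s_c$ when $f\geq0$.

For a homogeneous pair we may take $\beta=0$ in (\ref{tau}), and then $\tau_s(F_s)=1-s^2/s_h^2$. Together with Theorem A this proves the Corollary. \qed

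\begin{Remark}
By Lemma \ref{min} and Theorem A, the original prediction holds whenever $s_-\geq s_h$. This allows $f$ to change sign. If $K=-1$, for instance, the area of a disc in $\tilde M$ is less than its perimeter, so the condition $f\geq-[\sigma]/A$ is enough.
\end{Remark}

\subsection{Proof of Theorem B}

Let $w$ be a smooth positive function on $M$ with $\Delta w\leq w/4$, and set
\[\beta=2\eps\,{*}d\log w,\qquad\sigma=\mu_g+d\beta .\]
Then $a=s_h=1$ and $f=1+2\eps\,\Delta\log w$, so that
\[f-1+\frac{|\beta|^2}{2\eps}=2\eps\,\frac{\Delta w}w\leq\frac\eps2 .\]
Using $s|\beta|\leq\eps/2+s^2|\beta|^2/(2\eps)$ in (\ref{tau}), we obtain for $0<s\leq1-\eps$
\[\tau_s(F_s)\geq1-s^2-\frac\eps2-\frac{s^2\eps}2>0 .\]
So all these values are of contact type, for any such $w$.

It remains to choose $w$ so that $s_-<\eps$. The Green function $G$ of $-\Delta+1/4$ with pole at a point $x_0$ is positive. In polar coordinates about $x_0$ it satisfies
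\[G\sim-\frac{\log r}{2\pi},\qquad\partial_rG\sim-\frac1{2\pi r}\qquad(r\to0),\]
uniformly in the angle. Hence there is a small embedded geodesic disc $D$ about $x_0$ with $2\eps\,\partial_r\log G<-1-1/\eps$ along $\partial D$.

Let $w$ solve $-\Delta w+w/4=\varrho$, where $\varrho\geq0$ is smooth, has integral $1$ and is supported near $x_0$. Then $w>0$ and $\Delta w\leq w/4$. As the support of $\varrho$ shrinks, $w$ tends to $G$ in $C^1$ near $\partial D$, so we may assume that $w$ satisfies the same inequality on $\partial D$. The area of $D$ is less than its perimeter, and therefore
\[\int_D\sigma=\int_D\mu_g+2\eps\int_{\partial D}\partial_r\log w\;d\ell<-\frac{\ell_g(\partial D)}\eps .\]
Lifting $D$ to $\tilde M$ gives $s_c\leq s_-<\eps$. \qed

\end{document}
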